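\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\G}{\mathbb G}
\newcommand{\Lm}{\mathscr L_\mu}
\newcommand{\HH}{\mathcal H}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Large solutions are $\sigma$-moderate]
{Large solutions to semilinear elliptic equations with Hardy potential
are limits of moderate solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

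\begin{abstract}
Bandle, Moroz and Reichel determined when the equation
$-\Delta u-\mu\delta^{-2}u+\delta^{-s}u^p=0$, where $\delta$ is the distance
to the boundary, has large solutions in a smooth domain. They constructed a
moderate one and one of maximal growth. We show that the moderate solutions
generate all the others: for $p>1$, $s\in\R$ and $\mu\le1/4$, every large
solution is the limit of an increasing sequence of moderate solutions and is
determined by a boundary trace. The same holds in Lipschitz domains if
$\mu\le0$, and under a restriction on $s$ if $\mu$ is positive and below the
Hardy constant. There the existence threshold becomes an energy condition for
the linear problem. In particular, all positive solutions of $\Delta u=u^p$ in
a bounded Lipschitz domain are $\sigma$-moderate. The proof combines the
boundary Harnack principle with a convexity inequality for Green potentials.
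\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^N$, $N\ge2$, be a bounded domain and let $\delta(x)$ be
the distance from $x$ to $\partial\Omega$. We describe the set of positive
solutions of
\begin{equation}\label{eq}
-\Delta u-\frac{\mu}{\delta^2}u+\frac{u^p}{\delta^s}=0\quad\text{in }\Omega
\end{equation}
with constants $p>1$ and $\mu,s\in\R$. The equation combines a nonlinear and a
linear problem,
\[
\text{(N)}\quad-\Delta U+\frac{U^p}{\delta^s}=0,
\qquad\qquad
\text{(L)}\quad-\Delta h-\frac{\mu}{\delta^2}h=0 .
\]

Bandle, Moroz and Reichel \cite{BMR} used (L) to sort the sub-solutions of
\eqref{eq} into two classes. Let $\Omega$ be smooth, $\mu\le1/4$ and
$\beta_\pm=\frac12\pm\sqrt{\frac14-\mu}$. A sub-solution is \emph{small} if it
is $O(\delta^{\beta_+})$ at the boundary. Otherwise it is \emph{large}, or an
\emph{$L$-subsolution}. An $L$-solution is \emph{moderate}, or an
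\emph{$ML$-solution}, if near $\partial\Omega$ it lies below a positive
super-solution of (L). It is an \emph{$XXL$-solution} if it lies above a
positive multiple of $\delta^{(s-2)/(p-1)}$. Their main result
\cite[Theorem 4.3]{BMR} says that $L$-subsolutions exist near the boundary only
if
\begin{equation}\label{threshold}
s<2+\beta_-(p-1),
\end{equation}
and that in this range there are an $ML$-solution and an $XXL$-solution in
$\Omega$. It does not say how the many other $L$-solutions are related to these.

For problem (N) with $s=0$ this is a question of Dynkin and Kuznetsov
\cite{DK}: is every positive solution \emph{$\sigma$-moderate}, that is, the
limit of an increasing sequence of moderate solutions? In $C^2$ domains the
answer is yes. Marcus and V\'eron proved it for $p<\frac{N+1}{N-1}$, Mselati
\cite{Ms} for $p=2$, Dynkin \cite{Dy} for $p\le2$, and Marcus \cite{M1} for the
remaining exponents. In Lipschitz domains the subcritical case is treated in
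\cite{MV}. Beyond it, the closest result known to us is due to Ancona and Marcus
\cite[Theorem 1.10]{AM}. They show that $u$ dominates some positive moderate
solution, provided that the measure representing $u$ for the operator
$-\Delta+u^{p-1}$ is not concentrated on a set of capacity zero.

For $\mu\ne0$ and $s=0$, moderate solutions and their boundary measures were
studied by Marcus and Nguyen \cite{MN}, Gkikas and V\'eron \cite{GV}, and Marcus
and Moroz \cite{MM}; see \cite{BMN} for more general potentials. The paper
\cite{GV} also characterizes removable boundary sets, and it constructs
solutions with a prescribed unbounded trace when $p$ is subcritical. Du and Wei
\cite{DW} and Marcus \cite{M2} proved, for $\mu>0$, the uniqueness of the
solution which tends to infinity on the whole boundary. To our knowledge no
description of all solutions has been available for supercritical $p$ when
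$\mu\neq0$, or when $\Omega$ is a general Lipschitz domain.

\medskip
Let $C_H(\Omega)$ be the best constant in Hardy's inequality
$\int|\nabla\varphi|^2\ge C_H(\Omega)\int\delta^{-2}\varphi^2$ on
$H^1_0(\Omega)$. Throughout the paper we are in one of the following two cases.
\begin{itemize}
\item[(A)] $\Omega$ is of class $C^2$ and $\mu\le1/4$.
\item[(B)] $\Omega$ is Lipschitz, and either $\mu\le0$, or
$0<\mu<C_H(\Omega)$ and $s\le2-\frac12(N-2)(p-1)$.
\end{itemize}
Case (A) is the full range of \cite[Theorem 4.3]{BMR}, including $\mu=1/4$ and
$\mu>C_H(\Omega)$. In case (B) the role of $\delta^{\beta_+}$ is played by a
Green potential $\Phi$ of (L). Our first main result, contained in Theorem
\ref{main}, is that for all $p>1$
\begin{center}
\fbox{every $L$-solution of \eqref{eq} is the limit of an increasing sequence
of $ML$-solutions.}
\end{center}
The proof has three steps.
\begin{itemize}
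\item[(i)] Let $v$ be the supremum of the moderate solutions of finite energy
below a given solution $u$. The difference $u-v$ solves a linear equation with a
potential of order $\delta^{-2}$, and so defines a boundary measure.
\item[(ii)] This measure has finite energy for the equation linearized at any
solution $z\le v$, with a bound that does not depend on $z$.
\item[(iii)] If $u\neq v$, each moderate $z\le v$ of finite energy can therefore
be enlarged by a fixed amount within the same class. This contradicts the
definition of $v$.
\end{itemize}

Our second main result, also part of Theorem \ref{main}, is the form which the
threshold \eqref{threshold} takes in a Lipschitz domain: $L$-subsolutions exist
if and only if (L) has a positive solution $H$ with
$\int\delta^{-s}\Phi H^p\,dx<\infty$. (In case (A) we first modify (L) on a
compact set.) As consequences we answer the question of Dynkin and Kuznetsov in
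all bounded Lipschitz domains, and we show that an $L$-solution is determined by
its boundary trace.

The idea of treating a solution as a harmonic function of a Schr\"odinger
operator, to which Ancona's boundary Harnack principle \cite{An} applies, comes
from \cite{M1} and \cite{AM}. The new ingredients are inequality \eqref{key},
the uniform bound (ii) which it yields, and the argument (iii). They replace the
capacitary estimates and the probabilistic tools of the earlier proofs.

\medskip
Section \ref{s-lin} contains the linear theory and Section \ref{s-nonlin} the
energy estimate (ii). The main theorem is stated and proved in Section
\ref{s-main}. Section \ref{s-uniq} deals with uniqueness, and Section
\ref{s-open} lists some questions that remain.

\section{Linear problem}\label{s-lin}

\subsection{Definitions}
We write
\[
\Lm=-\Delta-\frac{\mu}{\delta^2},\qquad b=\delta^{-s},\qquad
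a=\frac{2-s}{p-1},\qquad \Omega_\rho=\{x\in\Omega:\delta(x)<\rho\}.
\]
Sub- and super-solutions are continuous $H^1_{loc}$ functions which satisfy the
corresponding inequality weakly. Those of \eqref{eq} are assumed nonnegative,
and those of (L) are called \emph{sub-} and \emph{super-harmonics}. They are
\emph{local} if they are defined in some $\Omega_\rho$. The notation
$f\asymp g$ means $cg\le f\le Cg$ with positive constants.

We work in an exhaustion of $\Omega$. For large $n$ let $\eps=4^{-n}$, let
$\tilde\delta$ be the convolution of $\delta1_\Omega$ with a standard mollifier
of radius $\eps/2$, and put
\[
D=D_n=\{\tilde\delta>\eps\},\qquad d(x)=\operatorname{dist}(x,\partial D).
\]
In each Lipschitz chart of $\Omega$ the cone property gives
$\partial_N\delta\ge c>0$ near the boundary. Hence $\partial_N\tilde\delta\ge c$
and $|\nabla\tilde\delta|\le1$ near $\partial D$. So the $D_n$ are smooth
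domains whose Lipschitz character is bounded independently of $n$. Moreover
$\overline{D_n}\subset D_{n+1}$ and
\begin{equation}\label{dist}
\eps/2\le\delta\le3\eps/2\ \text{ on }\partial D,\qquad
\max\{d,\eps/2\}\le\delta\le d+3\eps/2\ \text{ in }D.
\end{equation}
\emph{Constants never depend on $n$.} In particular Hardy's inequality
$\int d^{-2}\varphi^2\le C\int|\nabla\varphi|^2$ holds on $H^1_0(D)$, and there
are $\kappa\ge4$ and $r_0>0$ with the following property. For
$\xi\in\partial D$ and $r\le r_0$ there is a point $\xi_r\in D\cap B(\xi,r)$
with $d(\xi_r)\ge r/\kappa$, and each $x\in D\cap B(\xi,4r)$ is joined to
$\xi_r$ within $D\cap B(\xi,\kappa r)$ by a Harnack chain of at most
$C\log(8r/d(x))$ balls. Also, any two points $x,y\in D$ are joined by a Harnack
chain whose length is bounded in terms of $|x-y|/\min\{d(x),d(y)\}$.

\subsection{Two inequalities of Hardy type}
In case (A) the operator $\Lm$ may fail to be positive. We correct it on a
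compact set.

\begin{lemma}\label{hardy}
There is $0\le q\in C_c^\infty(\Omega)$, with $q=0$ in case {\rm(B)}, such that
the quadratic form $Q$ of $T:=\Lm+q$ has the following properties for
$\varphi\in H^1_0(D)$.
\begin{itemize}
\item[(i)] If $t>0$ and $\varphi=0$ on $\{d\ge t\}$, then
$\int_D\varphi^2\le Ct^2Q(\varphi)$.
\item[(ii)] $\int_{B(y,d(y)/2)}\varphi^2\le Cd(y)^2Q(\varphi)$ for every
$y\in D$.
\end{itemize}
\end{lemma}

\begin{proof}
In case (B) we have
$Q(\varphi)\ge c\int|\nabla\varphi|^2\ge c\int d^{-2}\varphi^2$, which gives
both claims.

In case (A) let $\eta\in C^2(\Omega)$ be positive and equal to
$\delta^{1/2}\big(1-(\log\frac1\delta)^{-1/2}\big)$ near $\partial\Omega$. By
\cite[Lemma 2.8]{BMR}, $\Lm\eta\ge\mathscr L_{1/4}\eta\ge0$ in some
$\Omega_{\rho_0}$, in which we may also use normal coordinates. Choose $q$ such
that $T\eta\ge\eta$ on $\{\delta\ge\rho_0/4\}$. With $g=\varphi/\eta$,
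\begin{equation}\label{gst}
Q(\varphi)=\int\eta^2|\nabla g|^2+\int\frac{T\eta}{\eta}\varphi^2
\ge c\int\delta|\nabla g|^2+\int_{\{\delta\ge\rho_0/4\}}\varphi^2 .
\end{equation}
On each normal we apply the inequality
$\int_0^t rf^2\,dr\le t^2\int_0^t r(f')^2\,dr$, valid when $f(t)=0$. It gives
$\int\varphi^2\le Ct^2Q(\varphi)$ if $\varphi$ is supported in $\Omega_t$ and
$t\le\rho_0$. Applied to $g$ times a cut-off function, it gives
$\int\varphi^2\le CQ(\varphi)$ for every $\varphi$. For $t\le c_0\eps$ with
$c_0$ small, (i) follows from Hardy's inequality in $D$ and
$\mu\delta^{-2}\le\eps^{-2}$. For $t>c_0\eps$ it follows from the two
inequalities just proved, because $\{d<t\}\subset\Omega_{Ct}$.

For (ii) take points $y_0=y,y_1,\dots,y_J$ on the inner normal through $y$ with
$\delta(y_j)=\delta_j:=(5/4)^j\delta(y)$, where $J\geq0$ is the first index with
$\delta_J\ge\rho_0/2$. Let $g_j$ be the mean of $g$ over
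$B_j=B(y_j,\delta_j/2)$. Poincar\'e's inequality and \eqref{gst} give
$|g_j-g_{j+1}|^2\le C\delta_j^{1-N}Q(\varphi)$ and $g_J^2\le CQ(\varphi)$. Since
$N\ge2$, summation yields $g_0^2\le C\delta_0^{1-N}Q(\varphi)$. Using
Poincar\'e's inequality in $B_0$ and $|\nabla\eta|\le C\eta/\delta$, we obtain
\[
\int_{B_0}\big(|\nabla\varphi|^2+\delta^{-2}\varphi^2\big)\le CQ(\varphi).
\]
This proves (ii) if $d(y)\ge\delta(y)/8$. Otherwise $B(y,2d(y))\subset B_0$ and
$\varphi$ vanishes on a fixed fraction of that ball, so Poincar\'e's inequality
gives (ii) again.
\end{proof}

\subsection{Green functions, small and large sub-harmonics}
Fix $\Lambda>0$ and a function $\chi\in C_c^\infty(\Omega)$ with $\chi\ge q$ and
$\chi\not\equiv0$. We decrease $r_0$ so that the balls $B(\xi,\kappa r_0)$,
$\xi\in\partial D$, do not meet $\supp\chi$. A potential $V\in C(\Omega)$ is
\emph{admissible} if $0\le V\le\Lambda\delta^{-2}$. \emph{Constants may depend
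on $\Lambda$, but not otherwise on admissible potentials.}

By Lemma \ref{hardy} the operator $T_V=T+V$ satisfies the maximum principle in
$D$. Its zero order coefficient is $O(d^{-2})$, so Harnack's inequality and the
local boundedness of sub-solutions hold with uniform constants on the balls
$B(y,d(y)/2)$. Let $G_V$ be its Green function in $D$ and $\nu$ the outer
normal. We set
\[
\phi_V=G_V[\chi],\qquad P_V=-\partial_\nu\phi_V,\qquad
\omega_V=P_V\,dS,\qquad
K_V(x,\xi)=\lim_{t\downarrow0}\frac{G_V(x,\xi-t\nu)}{\phi_V(\xi-t\nu)} .
\]
As $D$ is smooth and the coefficients are bounded on $\overline D$, the function
$P_V$ is positive and continuous, and $K_V(x,\xi)P_V(\xi)$ is the Poisson
kernel. For a finite positive measure $\tau$ on $\partial D$ put
$K_V\tau=\int K_V(\cdot,\xi)\,d\tau(\xi)$. Then
$\int\chi K_V\tau=\tau(\partial D)$. For continuous $g$, the function
$K_V(g\omega_V)$ solves $T_Vh=0$ with $h=g$ on $\partial D$. If $V\le W$, then
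$\phi_W\le\phi_V$ and $P_W\le P_V$. Finally $\phi_V\ge c$ on $\supp\chi$, so
$\phi_V$ obeys a uniform Harnack inequality throughout $D$.

\begin{lemma}\label{green}
If $y\in D$ and $|x-y|=d(y)/2$, then $G_V(x,y)\asymp d(y)^{2-N}$.
\end{lemma}

\begin{proof}
Write $r=d(y)$. The lower bound follows by comparison with the Green function of
$-\Delta+Cr^{-2}$ in $B(y,3r/4)$. For the upper bound let $B=B(y,r/8)$ and
$\varphi=G_V[1_B]$. By Lemma \ref{hardy}(ii),
$Q(\varphi)\le\int_B\varphi\le Cr^{1+N/2}Q(\varphi)^{1/2}$, and hence
$\int_{B(y,r/2)}\varphi^2\le Cr^{N+4}$. By Harnack's inequality
$\varphi\asymp r^NG_V(x,y)$ on $B(y,r/2)\setminus B(y,r/4)$.
\end{proof}

Let $\G_V$ be the increasing limit of $G_V$ as $n\to\infty$, and put
$\G=\G_0$ and
\[
\Phi=\G[\chi]=\lim_{n\to\infty}\phi_0 .
\]
Lemma \ref{hardy}(i) shows that $\Phi$ is finite. If $f\ge0$ is locally bounded
and $\int f\Phi<\infty$, we call $\G[f]$ a \emph{potential}. The solution of
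$Th=0$ in $D_n$ with boundary values $\G[f]$ is $\G[f]-G_0[f]$, which tends to
zero. Therefore
\begin{equation}\label{pot}
\int_{\partial D_n}\G[f]\,d\omega_0\to0,\qquad\text{and}\qquad
Th\le0,\ h\le\G[f]\text{ in }\Omega\ \Longrightarrow\ h\le0 .
\end{equation}

\begin{definition}
A nonnegative local sub-harmonic is \emph{small} if it is bounded by a multiple
of $\Phi$ near $\partial\Omega$, and \emph{large} otherwise. By $\HH$ we denote
the cone of all solutions $H\ge0$ of $TH=0$ in $\Omega$ with finite
\emph{energy} $\int_\Omega b\,\Phi H^p$.
\end{definition}

In case (A) we have $\Phi\asymp\delta^{\beta_+}$. The upper bound follows by
comparing $\phi_0$ with the local super-harmonic of order $\delta^{\beta_+}$ in
\cite[Lemma 2.8]{BMR}, and the lower bound is \cite[Theorem 2.12]{BMR}. By
\cite[Theorem 2.9]{BMR}, our notions of small and large thus agree with those of
\cite{BMR}.

\subsection{Boundary Harnack principle}
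For $\mu<1/4$, estimates of the following kind go back to Ancona \cite{An}. His
coercivity hypothesis fails at $\mu=1/4$, so we give a proof. It is an $L^2$
version of the box argument of Bass and Burdzy \cite{BB} and Aikawa \cite{Ai}.

\begin{lemma}\label{box}
Let $\xi\in\partial D$, $r,M,\lambda>0$, and let
$\varphi,\psi\in C^1(\overline D\cap B(\xi,4r))$. Suppose that $\varphi=0$ on
$\partial D\cap B(\xi,4r)$, and that in $D\cap B(\xi,4r)$
\[
T_V\varphi\le0\le T_V\psi,\qquad 0\le\varphi\le M(r/d)^\lambda,\qquad
\psi\ge M^{-1}(d/r)^\lambda .
\]
Then, with $C=C(M,\lambda)$,
\[
\int_{D\cap B(\xi,3r)}\varphi^2\le Cr^N\qquad\text{and}\qquad
\varphi\le C\psi\ \text{ in }D\cap B(\xi,r).
\]
\end{lemma}

\begin{proof}
All inequalities used below are scale invariant, so we take $r=1$ and write
$B_\rho=D\cap B(\xi,\rho)$. Let $f=(\varphi-m\psi)_+$ with $m\ge0$, and let
$\zeta$ be Lipschitz with compact support in $B(\xi,4)$. Testing $Tf\le0$ with
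$\zeta^2f$ gives
\begin{equation}\label{cacc}
Q(\zeta f)\le\int|\nabla\zeta|^2f^2 .
\end{equation}
So, by Lemma \ref{hardy}(i),
\begin{equation}\label{strip}
\int\zeta^2f^2\le C_1t^2\int|\nabla\zeta|^2f^2
\qquad\text{if }\zeta f=0\text{ on }\{d\ge t\}.
\end{equation}

Put $I(\rho)=\int_{B_\rho}\varphi^2$. Let $3\le\rho<\rho'\le7/2$ and
$t=\theta(\rho'-\rho)$. Apply \eqref{strip} with $m=0$, taking for $\zeta$ the
product of a cut-off between the radii $\rho,\rho'$ and a cut-off between the
levels $d=t/2$ and $d=t$. Since $\varphi\le Ct^{-\lambda}$ on $\{d\ge t/2\}$, we
get $I(\rho)\le2C_1\theta^2I(\rho')+Ct^{-2\lambda}$. Fix $\theta$ such that
$2C_1\theta^2\le2^{-2\lambda-1}$ and iterate along the radii
$\frac72-2^{-j-1}$, $j\ge0$. Since $I(7/2)$ is finite, this gives $I(3)\le C$.

Next let $\rho_k=1+1/k$ and let $m_k$ be the supremum of $\varphi/\psi$ over
$B_{\rho_k}\cap\{d\ge2^{-k}\}$. Then $m_k\le M^24^{k\lambda}$, and
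$f=(\varphi-m_k\psi)_+$ vanishes on that set. By \eqref{strip} there is $C_2$
such that
\[
\int_{B_\rho}f^2\le\frac1e\int_{B_{\rho+C_22^{-k}}}f^2
\qquad\text{whenever }\rho+C_22^{-k}\le\rho_k .
\]
For $k$ larger than a fixed $k_0$ this can be applied at least $c2^k/k^2$ times
between the radii $\rho_{k+1}+2^{-k}$ and $\rho_k$. Since $f\le\varphi$, local
boundedness gives $f(x)\le C2^{kN/2}\exp(-c2^k/k^2)$ for all
$x\in B_{\rho_{k+1}}$ with $2^{-k-1}\le d(x)<2^{-k}$. Hence
\[
m_{k+1}\le m_k+C2^{k(\lambda+N/2)}\exp(-c2^k/k^2),
\]
and $\sup_km_k\le C$.
\end{proof}

Let $r\le r_0$, and let $\varphi,\psi$ be positive solutions of $T_Vh=0$ in
$D\cap B(\xi,\kappa r)$ which are $C^1$ up to $\partial D$, with $\varphi=0$ on
$\partial D$. By Harnack chains, $\varphi/\varphi(\xi_r)$ and $\psi/\psi(\xi_r)$
satisfy the hypotheses of Lemma \ref{box}. Thus
\begin{equation}\label{bhp}
\frac{\varphi}{\psi}\le C\,\frac{\varphi(\xi_r)}{\psi(\xi_r)}
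\quad\text{in }D\cap B(\xi,r).
\end{equation}

\begin{lemma}\label{kernel}
There is $\kappa_1\ge1$ such that for all admissible $Z,W$, all $x\in D$ and all
$\xi\in\partial D$,
\[
K_Z(x,\xi)\le C\phi_Z(x)\int_{\{y\in D:\,|x-y|<\kappa_1d(y)\}}
K_W(y,\xi)\,\frac{\phi_W(y)}{\phi_Z(y)^2}\,\frac{dy}{d(y)^N}.
\]
\end{lemma}

\begin{proof}
Let $r=\min\{r_0,|x-\xi|/(2\kappa)\}$ and $B=B(\xi_r,d(\xi_r)/2)$. Then
$x\notin B$. For $y\in B$ we have $d(y)\asymp r$ and $|x-y|<\kappa_1d(y)$ with a
fixed $\kappa_1$.

By \eqref{bhp}, $K_Z(x,\xi)\le CG_Z(x,\xi_r)/\phi_Z(\xi_r)$. By Lemma
\ref{green}, the inequality
$G_Z(\cdot,\xi_r)\le Cr^{2-N}\phi_Z/\phi_Z(\xi_r)$ holds on $\partial B$. By the
maximum principle it holds in $D\setminus B$. Hence
\[
K_Z(x,\xi)\le Cr^{2-N}\phi_Z(x)\,\phi_Z(\xi_r)^{-2}.
\]
Now apply \eqref{bhp} at the scale $r'=r/(4\kappa^2)$ with $\varphi=\phi_W$ and
$\psi=G_W(\xi_r,\cdot)$. With Lemma \ref{green} and Harnack's inequality this
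gives
\[
K_W(\xi_r,\xi)\ge c\,\frac{G_W(\xi_r,\xi_{r'})}{\phi_W(\xi_{r'})}
\ge\frac{c\,r^{2-N}}{\phi_W(\xi_r)} .
\]
In both estimates $\xi_r$ may be replaced by any $y\in B$. Combine them and
average over $B$.
\end{proof}

\subsection{Changing the potential}
In the first two results of this subsection we assume that
\begin{equation}\label{S}
s<1+(p+1)\beta_+\ \text{ in case (A)},\qquad s\le2\ \text{ in case (B)}.
\end{equation}
We shall see that there are no $L$-subsolutions when \eqref{S} fails.

\begin{lemma}\label{carleson}
Assume \eqref{S} and let $\kappa_1\ge1$. For admissible $V$ and $y\in D$,
\[
\int_{D\cap B(y,\kappa_1d(y))}b\,\phi_V^{p+1}
\le C(\kappa_1)\,d(y)^N\,b(y)\,\phi_V(y)^{p+1}.
\]
In particular $\int_\Omega b\,\Phi^{p+1}<\infty$.
\end{lemma}

\begin{proof}
Put $r=\min\{d(y),r_0\}$. The part of the domain of integration where $d<r/2$ is
covered by a bounded number of balls $B(\xi,r)$ with $\xi\in\partial D$. On the
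remaining part, and at the points $\xi_r$, the functions $\phi_V$ and $\delta$
are comparable to their values at $y$. It is therefore enough to prove
\begin{equation}\label{car}
\int_{D\cap B(\xi,r)}b\,\varphi^{p+1}\le Cr^Nb(\xi_r),\qquad
\varphi:=\phi_V/\phi_V(\xi_r).
\end{equation}
We extend $\varphi$ by zero, so that it is a sub-solution in
$\Omega\cap B(\xi,4r)$. Lemma \ref{box} gives
$\int_{B(\xi,3r)}\varphi^2\le Cr^N$.

If $r\le\eps/10$, then $\delta\asymp\eps$ on $B(\xi,4r)$. Local boundedness
gives $\varphi\le C$ in $B(\xi,r)$, and \eqref{car} follows. So let
$r>\eps/10$. Then $\delta\le16r$ on $D\cap B(\xi,r)$ and
$\delta(\xi_r)\asymp r$.

\emph{Case} (A). Lemma \ref{box} with $\psi=\Phi/\Phi(\xi_r)$ gives
$\varphi\le C(\delta/r)^{\beta_+}$ in $D\cap B(\xi,r)$. This implies \eqref{car}
because $(p+1)\beta_+-s>-1$.

\emph{Case} (B). Hardy's inequality and \eqref{cacc} give
$\int_{D\cap B(\xi,2r)}\delta^{-2}\varphi^2\le Cr^{N-2}$. If $\mu\le0$, then
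$\Delta\varphi\ge0$ in $B(\xi,4r)$, so $\varphi\le C$ in $B(\xi,r)$; here
$a\ge0$. If $\mu>0$, local boundedness on the balls $B(x,\delta(x)/16)$ gives
$\varphi\le C(r/\delta)^{(N-2)/2}$ in $D\cap B(\xi,r)$; here $a\ge(N-2)/2$. In
both situations $\delta^a\varphi\le Cr^a$. Now \eqref{car} follows from
$b\varphi^{p+1}=\delta^{-2}\varphi^2\,(\delta^a\varphi)^{p-1}$.

For the last assertion fix $y$, take $\kappa_1$ so large that the ball contains
$D$, and let $n\to\infty$.
\end{proof}

The next proof uses the duality argument familiar from inequalities of Wolff
type; compare \cite{COV}.

\begin{proposition}\label{transfer}
Assume \eqref{S}. For admissible $Z,W$ and every finite positive measure $\tau$
on $\partial D$,
\[
\int_Db\,\phi_Z\,(K_Z\tau)^p\le C\int_Db\,\phi_Z^{1-p}\,(\phi_WK_W\tau)^p .
\]
\end{proposition}

\begin{proof}
Let $d\sigma=b\phi_Z^{p+1}1_D\,dx$ and $g=\phi_Z^{-2}\phi_WK_W\tau$. We must
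show that $\|K_Z\tau/\phi_Z\|_{L^p(\sigma)}\le C\|g\|_{L^p(\sigma)}$. Let
$p'=p/(p-1)$ and $0\le f\in L^{p'}(\sigma)$, and let $f^*$ be the centred
maximal function of $f$ with respect to $\sigma$. By Lemmas \ref{kernel} and
\ref{carleson},
\[
\int\frac{K_Z\tau}{\phi_Z}f\,d\sigma
\le C\int_D\frac{g(y)}{d(y)^N}\Big(\int_{B(y,\kappa_1d(y))}f\,d\sigma\Big)dy
\le C\int g\,f^*\,d\sigma .
\]
For every Radon measure $\sigma$ on $\R^N$ one has
$\|f^*\|_{L^{p'}(\sigma)}\le C(N,p)\|f\|_{L^{p'}(\sigma)}$, see
\cite[Theorem 2.19]{Mat}. H\"older's inequality completes the proof.
\end{proof}

The following inequalities use no geometry. The first is the key to the paper.
The second is a form of the known exponential lower bound for perturbed Green
functions \cite{GH}.

\begin{lemma}\label{convex}
Let $Z\le W$ be admissible and let $\tau$ be a finite positive measure on
$\partial D$. Then
\begin{align}
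(p-1)\int_D(W-Z)\,\phi_W^p\,\phi_Z^{1-p}\,K_W\tau&\le\tau(\partial D),
\label{key}\\
\int_{\partial D}\log\frac{P_0}{P_Z}\,d\tau&\le\int_DZ\phi_0\,K_0\tau .
\label{log}
\end{align}
\end{lemma}

\begin{proof}
If $\Psi(\alpha,\beta)$ is convex and homogeneous of degree one, the chain rule
and Euler's identity give
\[
T_V\Psi(f_1,f_2)\le\Psi_\alpha\,T_Vf_1+\Psi_\beta\,T_Vf_2 .
\]
Take first $\Psi=\alpha^p\beta^{1-p}$, and put $S=\Psi(\phi_W,\phi_Z)$ and
$\psi=\phi_W/\phi_Z\le1$. Since $T_W\phi_Z=\chi+(W-Z)\phi_Z$,
\[
T_WS\le\big(p\psi^{p-1}-(p-1)\psi^p\big)\chi-(p-1)(W-Z)S
\le\chi-(p-1)(W-Z)S .
\]
As $0\le S\le\phi_W$, the maximum principle yields
$(p-1)G_W[(W-Z)S]\le\phi_W$. Divide by $\phi_W$ and approach
$\xi\in\partial D$ along the normal. This gives
$(p-1)\int_D(W-Z)S\,K_W(\cdot,\xi)\le1$, and integration against $\tau$ proves
\eqref{key}.

Take next $\Psi=\alpha e^{-\beta/\alpha}$, and put $F=G_0[Z\phi_0]$,
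$S=\Psi(\phi_0,F)$ and $t=F/\phi_0$. Then
$TS\le(1+t)e^{-t}\chi-ZS\le\chi-ZS$. Hence $S\le\phi_Z$, that is,
$\log(\phi_0/\phi_Z)\le F/\phi_0$. Passing to the boundary as before gives
\eqref{log}.
\end{proof}

\section{Estimates for the nonlinear problem}\label{s-nonlin}

\subsection{Comparison principle and Keller--Osserman bound}
We need the following known facts.

\begin{lemma}\label{basic}
\begin{itemize}
\item[(i)] Let $O\Subset\Omega$ be open. Let
$\underline u,\overline u\in C(\overline O)$ be a sub- and a super-solution of
\eqref{eq} in $O$, with $\overline u>0$ on $\overline O$ and
$\underline u\le\overline u$ on $\partial O$. Then $\underline u\le\overline u$
in $O$. If $O=D$, there is a solution between them which equals $\underline u$
on $\partial D$.
\item[(ii)] There is a positive super-solution $\overline U\asymp\delta^{-a}$ in
$\Omega$ which dominates every sub-solution in $\Omega$.
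\end{itemize}
\end{lemma}

The comparison in (i) is \cite[Lemma 3.2(i)]{BMR}, applied to $t\overline u$
with $t\downarrow1$, and the solution is obtained by monotone iteration. Part
(ii) is \cite[Propositions 3.4 and 3.5]{BMR}. These proofs do not use the
regularity of $\partial\Omega$. From now on $\Lambda$ is so large that
$pb\overline U^{p-1}\le\Lambda\delta^{-2}$.

For a positive super-solution $u$ in $\Omega$, let $\F(u)$ be the set of
solutions $z$ in $\Omega$ such that
\[
0\le z\le u\qquad\text{and}\qquad z\le H+C\Phi
\ \text{ for some }H\in\HH,\ C\ge0 .
\]
Under \eqref{S}, Lemma \ref{carleson} gives $\int_\Omega b\Phi z^p<\infty$ for
all $z\in\F(u)$.

\begin{lemma}\label{lift}
For all large $n$ let $\underline z_n\in C(\overline{D_n})$ be a sub-solution of
\eqref{eq} in $D_n$ with $\underline z_n\le u$, and let
$H_n\in C(\overline{D_n})$ be a nonnegative solution of $TH_n=0$. Suppose that
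\[
\underline z_n\le H_n+C\Phi\ \text{ on }\partial D_n,\qquad
\int_{D_n}b\,\phi_0H_n^p\le C .
\]
Then there is $z\in\F(u)$ with $z\ge\liminf_n\underline z_n$ and
$\int\chi z\ge\liminf_n\int\chi\underline z_n$.
\end{lemma}

\begin{proof}
Let $z_n$ be a solution in $D_n$ with $\underline z_n\le z_n\le u$ and
$z_n=\underline z_n$ on $\partial D_n$. Since $Tz_n\le qu\le C\chi$, the maximum
principle gives $z_n\le H_n+C\Phi$. By Harnack's inequality the $H_n$ are
locally bounded. Along a subsequence, $z_n$ and $H_n$ converge locally uniformly
to a solution $z$ and to a function $H$, and $H\in\HH$ by Fatou's lemma.
\end{proof}

\subsection{Energy estimate}
Let $z\le v\le u$ be solutions of \eqref{eq} in $\Omega$, and put
\begin{equation}\label{WZ}
w=u-v,\qquad W=pb\int_0^1(v+tw)^{p-1}dt,\qquad Z=pbz^{p-1}.
\end{equation}
The potentials $Z\le W$ are admissible, and $T_Ww=qw$. On $\partial D$ consider
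the measure $\tau=w\,\omega_W$. Then
\begin{equation}\label{wn}
K_W\tau=w-G_W[qw]\le w,\qquad
\tau(\partial D)=\int\chi K_W\tau\le\int\chi u .
\end{equation}

\begin{proposition}\label{energy}
Assume \eqref{S}. With a constant independent of $z$, $v$, $u$ and $n$,
\[
\int_Db\,\phi_Zz^p+\int_Db\,\phi_Z(K_Z\tau)^p+\int_Db\,\phi_0(K_0\tau)^p
\le C\int\chi u .
\]
\end{proposition}

\begin{proof}
Since $T_Zz=qz+(p-1)bz^p$, Green's formula gives
\begin{equation}\label{ez}
(p-1)\int_Db\,\phi_Zz^p\le\int\chi z\le\int\chi u .
\end{equation}
By Proposition \ref{transfer} and $\phi_0\ge\phi_Z$, the other two integrals are
both bounded by a multiple of
\[
J=\int_Db\,\phi_Z^{1-p}\phi_W^p(K_W\tau)^p .
\]
On the set $\{w\le z\}$ the integrand of $J$ is at most $b\phi_Zz^p$, which is
controlled by \eqref{ez}. On $\{w>z\}$ put $\theta=z/w\in[0,1]$. There
\[
W-Z\ge pbw^{p-1}\int_0^1\big((\theta+t)^{p-1}-\theta^{p-1}\big)\,dt
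\ge c\,bw^{p-1}\ge c\,b(K_W\tau)^{p-1}.
\]
So on this set the integrand is at most
$C(W-Z)\phi_W^p\phi_Z^{1-p}K_W\tau$, which is controlled by \eqref{key} and
\eqref{wn}.
\end{proof}

\section{The main results}\label{s-main}

Sub-solutions of \eqref{eq} are sub-harmonics. So the terminology of \cite{BMR}
carries over to both of our cases.

\begin{definition}
A (local) sub-solution of \eqref{eq} is a (local) \emph{$L$-subsolution} if it
is a large sub-harmonic, and an \emph{$L$-solution} if in addition it is a
solution. An $L$-solution is an \emph{$ML$-solution} if near $\partial\Omega$ it
is dominated by a local super-harmonic.
\end{definition}

\begin{theorem}\label{main}
Let $p>1$ and assume {\rm(A)} or {\rm(B)}.
\begin{itemize}
\item[i)] Every $L$-solution of \eqref{eq} in $\Omega$ is the locally uniform
limit of an increasing sequence of $ML$-solutions $z_k$. Each $z_k$ is dominated
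by an element of $\HH$.
\item[ii)] The following statements are equivalent:
\begin{itemize}
\item[(a)] \eqref{eq} has a local $L$-subsolution;
\item[(b)] \eqref{eq} has an $ML$-solution in $\Omega$;
\item[(c)] $\HH\ne\{0\}$.
\end{itemize}
\end{itemize}
\end{theorem}

If $\mu=0$ and we regard $\Omega$ as in case (B), then $\HH$ consists of
classical harmonic functions, and by \eqref{pot} every positive solution is
large. This gives the following special case.

\begin{corollary}
Let $\Omega$ be a bounded Lipschitz domain and $p>1$. Every positive solution of
$\Delta u=u^p$ in $\Omega$ is $\sigma$-moderate. The same is true for
$\Delta u=\delta^{-s}u^p$.
\end{corollary}

\begin{remark}
The nonexistence part of \cite[Theorem 4.3]{BMR}, including the critical case,
can be read off from (c). Let $0\ne H\in\HH$, let $t>0$ be small, and put
$R_t=\{t<\delta<2t\}$. Test $TH=0$ with $\zeta\Phi$, where $\zeta$ is a smooth
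cut-off which rises from $0$ to $1$ across $R_t$. Since
$|\nabla\Phi|\le C\Phi/\delta$, we get
$0<\int\chi H\le Ct^{-2}\int_{R_t}H\Phi$. H\"older's inequality then shows that
\[
\sum_{t=2^{-j}}t^{2p-s}\Big(\int_{R_t}\Phi\Big)^{1-p}
\le C\int_\Omega b\,\Phi H^p<\infty ,
\]
where the sum is over all large $j$. In case (A) the terms are comparable to
$t^{2-s+\beta_-(p-1)}$, so convergence is exactly condition \eqref{threshold}.
\end{remark}

\subsection{Proof of Theorem \ref{main}}

\subsubsection{Approximation}
The next lemma is step (iii) of the Introduction. What matters is that $\gamma$
does not depend on $z$.

\begin{lemma}\label{gain}
Assume \eqref{S}. Let $v\le u$ be solutions in $\Omega$ with $v\not\equiv u$.
Then there is $\gamma>0$ such that for every $z\in\F(u)$ with $z\le v$ there is
$z'\in\F(u)$ with $\int\chi z'\ge\int\chi z+\gamma$.
\end{lemma}

\begin{proof}
We use the notation \eqref{WZ} and \eqref{wn}. By the strong maximum principle
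$w>0$. The functions $K_W\tau$ decrease with $n$. Hence $\tau(\partial D_n)$
decreases to a limit $m\ge0$, and $m$ does not depend on $z$.

\smallskip
\emph{Case $m=0$.} By Harnack's inequality $K_W\tau\to0$, so \eqref{wn} gives
$w\le\G[qw]\le C\Phi$. By convexity and $z\le v$,
\[
\Lm(z+w)+b(z+w)^p=b\big((z+w)^p-z^p\big)-b\big((v+w)^p-v^p\big)\le0 .
\]
Lemma \ref{lift} with $\underline z_n=z+w$ proves the claim with
$\gamma=\int\chi w$.

\smallskip
\emph{Case $m>0$.} We first remove a part of $\tau$, to ensure that the new
solution belongs to $\F(u)$. By \eqref{log}, H\"older's inequality and
Proposition \ref{energy},
\[
\int_{\partial D}\log\frac{P_0}{P_Z}\,d\tau
\le p\Big(\int_\Omega b\,\Phi z^p\Big)^{1/p'}
\Big(\int_Db\,\phi_0(K_0\tau)^p\Big)^{1/p}\le C_z ,
\]
where $C_z$ depends on $z$ but not on $n$. The integrand on the left is
nonnegative. So there is $\theta\in(0,1)$, independent of $n$, with
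$\tau(\{P_Z<\theta P_0\})\le m/2$. Put
\[
\tau'=\min\Big\{1,\frac{P_Z}{\theta P_0}\Big\}\,\tau,\qquad h=K_Z\tau' .
\]
Then $h\le K_Z\tau$ and $\int\chi h\ge m/2$. Since $P_W\le P_Z$, on $\partial D$
we have
\begin{equation}\label{bv}
h=\min\Big\{\frac{wP_W}{P_Z},\frac{wP_W}{\theta P_0}\Big\}
\le\min\{w,\ \theta^{-1}K_0\tau\}.
\end{equation}

For $r\ge0$ let $f(x,r)=b\big((z+r)^p-z^p-pz^{p-1}r\big)$. This function is
nonnegative and increasing in $r$. It is at most $br^p$ if $p\le2$, and at most
$Cbr^2(z+r)^{p-2}$ if $p>2$. Thus, with $p_0=\min\{p,2\}$,
\[
f(x,th)\le Ct^{p_0}\,b\,(z^p+h^p)\qquad(0<t\le1).
\]
Define $y=th-G_Z[f(\cdot,th)]$. By Proposition \ref{energy},
\[
\int\chi y=t\int\chi h-\int_D\phi_Zf(\cdot,th)
\ge\frac{tm}2-Ct^{p_0}\int\chi u .
\]
Since $p_0>1$, we can fix $t\in(0,1]$ such that the right-hand side is a
positive number $\gamma$. Neither $t$ nor $\gamma$ depends on $z$, $\theta$ or
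$n$.

On $\{y>0\}$ we have $y\le th$, and therefore
\[
\Lm(z+y)+b(z+y)^p=\Lm y+Zy+f(\cdot,y)=-qy-f(\cdot,th)+f(\cdot,y)\le0 .
\]
By Kato's inequality, $\underline z_n=z+y_+$ is a sub-solution in $D_n$. Its
boundary values $z+th$ are at most $v+w=u$ by \eqref{bv}. Hence
$\underline z_n\le u$ by Lemma \ref{basic}. Let $H\in\HH$ satisfy
$z\le H+C\Phi$, and put $H_n=H+\theta^{-1}K_0\tau$. By \eqref{bv},
$\underline z_n\le H_n+C\Phi$ on $\partial D_n$. By Proposition \ref{energy},
$\int_{D_n}b\phi_0H_n^p$ is bounded in $n$. Since
$\int\chi\underline z_n\ge\int\chi z+\gamma$, Lemma \ref{lift} provides $z'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} i)]
Let $u$ be an $L$-solution. By Lemma \ref{basic}, $u\le C\delta^{-a}$. Suppose
that \eqref{S} fails. In case (A) this means
$-a\ge\beta_++(2\beta_+-1)/(p-1)\ge\beta_+$, so $u$ would be small. In case (B)
it means $\mu\le0$ and $a<0$. Then $\Delta u\ge0$ and $u\to0$ at
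$\partial\Omega$, so $u$ would vanish. Hence \eqref{S} holds.

The set $\F(u)$ contains $0$. It is directed upwards, by Lemma \ref{lift}
applied to the maximum of two of its elements. So there is an increasing
sequence $z_k\in\F(u)$ with
\[
\int\chi z_k\to\Sigma:=\sup_{z\in\F(u)}\int\chi z\le\int\chi u .
\]
It converges locally uniformly to a solution $v\le u$. If $v\not\equiv u$, Lemma
\ref{gain} gives $\Sigma\ge\int\chi z_k+\gamma$ for all $k$, which is
impossible. Thus $v=u$.

If $z_k$ is small, then \eqref{pot} applies to $z_k-\G[qu]$ and gives
$z_k\le\G[qu]\le C\Phi$, with $C$ independent of $k$. Since $u$ is large, all
but finitely many $z_k$ are therefore large. For these we have
$z_k\le H_k+C_k\Phi$ with $0\ne H_k\in\HH$. By the maximum principle outside
$\supp\chi$, the function $\Phi$ is bounded by a multiple of $H_k$, and so is
$z_k$. As $H_k$ solves (L) near $\partial\Omega$, $z_k$ is an $ML$-solution.
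\end{proof}

\subsubsection{Existence and nonexistence}

\begin{proof}[Proof of Theorem \ref{main} ii)]
Clearly (b) implies (a).

Assume (a). Let $\underline u$ be an $L$-subsolution in $\Omega_{2\rho}$, where
$\rho$ is so small that $\chi=0$ there. For large $C$, the function
$(\underline u-C\Phi)_+$ vanishes near $\{\delta=\rho\}$. Restricted to
$\Omega_\rho$ and extended by zero, it is an $L$-subsolution in $\Omega$. Using
Lemma \ref{basic} in $D_n$ and letting $n\to\infty$, we find a solution between
this function and $\overline U$. It is an $L$-solution, so part i) gives (c).

Assume (c) and let $0\ne H\in\HH$. The function $y=(H-\G[bH^p])_+$ is a
sub-solution of \eqref{eq}, because $\Lm y=-qy-bH^p\le-by^p$ where $y>0$. Lemma
\ref{lift} with $u=\overline U$ yields a solution $z$ with
$y\le z\le H'+C\Phi$ for some $H'\in\HH$. If $z$ were small, we would have
$H\le\G[bH^p+C\chi]$, and \eqref{pot} would give $H=0$. So $z$ is an
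$ML$-solution.
\end{proof}

\section{Boundary traces and uniqueness}\label{s-uniq}

We record which harmonics of finite energy a solution dominates at the boundary.
This is in the spirit of the traces used for (N) in \cite{DK,Dy,M1}. Put
\[
\Tr(u)=\Big\{H\in\HH:\ \lim_{n\to\infty}
\int_{\partial D_n}(H-u)_+\,d\omega_0=0\Big\}.
\]
This set depends only on the values of $u$ near $\partial\Omega$.

\begin{theorem}\label{trace}
Assume {\rm(A)} or {\rm(B)} and let $u_1,u_2$ be $L$-solutions in $\Omega$. Then
$u_1\le u_2$ if and only if $\Tr(u_1)\subset\Tr(u_2)$. In particular, an
$L$-solution is determined by its trace.
\end{theorem}

\begin{proof}
Only the ``if'' part needs proof. By Theorem \ref{main} it suffices to show that
$z\le u_2$ for every solution $z\le u_1$ which is dominated by some $H\in\HH$.
The function $H_z=z+\G[bz^p]-\G[qz]$ solves $TH_z=0$, and $|H_z-z|$ is bounded
by the potential $\G[bz^p+qz]$. By \eqref{pot} we get $0\le H_z\le H$ and
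$H_z\in\Tr(u_1)\subset\Tr(u_2)$. Using \eqref{pot} once more, we see that
$y=(z-u_2)_+$ satisfies $\int_{\partial D_n}y\,d\omega_0\to0$.

Let $Y=pbu_2^{p-1}$. By convexity $T_Yy\le qy$, so
$y\le K_Y(y\omega_Y)+G_Y[qy]$ in $D_n$. The first term tends to zero by
Harnack's inequality, because $\omega_Y\le\omega_0$. Hence $y\le\G_Y[qy]$. If
$q=0$ we are done. Otherwise note that $T_Yu_2=qu_2+(p-1)bu_2^p$, so that
$\G_Y[qu_2]<u_2$. Let $\ell$ be the maximum of $y/u_2$ on $\supp q$. If
$\ell>0$, then $y\le\ell\,\G_Y[qu_2]<\ell u_2$, a contradiction. So $\ell=0$,
and hence $y=0$.
\end{proof}

We finally place the $XXL$-solution of \cite{BMR} in this picture. Let
$\overline H=\delta^{\beta_-}$ if $\mu<1/4$, and
$\overline H=\delta^{1/2}\log\frac1\delta$ if $\mu=1/4$. In \cite{BMR} an
$XL$-solution is one whose quotient by every super-harmonic tends to infinity at
$\partial\Omega$. In particular it satisfies $U/\overline H\to\infty$. The next
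statement therefore answers Problem 2 of \cite{BMR}. For $\mu>0$ it overlaps
with \cite{DW,M2}, and the uniqueness step is a variant of a known argument,
cf.\ \cite{DKS}.

\begin{theorem}
Let $\Omega$ be smooth and $\mu\le1/4$, and assume \eqref{threshold}. There is
exactly one solution $U$ of \eqref{eq} with $U/\overline H\to\infty$ at
$\partial\Omega$. It is an $XXL$-solution, it dominates all solutions, and it is
the supremum of the $ML$-solutions.
\end{theorem}

\begin{proof}
An $XXL$-solution exists by \cite[Theorem 4.3]{BMR}. It has the required growth
because $-a<\beta_-$. Now let $U$ be any solution with
$U/\overline H\to\infty$. Choose $\alpha$ with
$\beta_-<\alpha<\min\{\beta_-+1,\ p\beta_-+2-s\}$, and with $\alpha<\beta_+$ if
$\mu<1/4$. Put
\[
F(t)=t^{\beta_-}-t^\alpha\quad(\mu<1/4),\qquad
F(t)=t^{1/2}\big(\log\tfrac1t-1\big)+t^\alpha\quad(\mu=1/4).
\]
Then $F(1)=0$, and on $(0,1)$ we have
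\[
F>0,\qquad-F''-\mu t^{-2}F=-ct^{\alpha-2},\qquad
|F'|+t^{-s}F^p\le Ct^{\alpha-2}
\]
with $c>0$. For $\underline u=\gamma\rho^{-a}F(\delta/\rho)$ it follows that
\[
\Lm\underline u+b\underline u^p\le\gamma\rho^{-a-2}(\delta/\rho)^{\alpha-2}
\big(-c+C\rho+C\gamma^{p-1}\big)\le0\quad\text{in }\Omega_\rho,
\]
for a fixed small $\gamma$ and all small $\rho$. Since
$\underline u=O(\overline H)$ at $\partial\Omega$, Lemma \ref{basic} gives
$U\ge\underline u$ in $\Omega_\rho$. Evaluating at $\delta=\rho/2$, we obtain
$U\ge c\delta^{-a}$.

Let $u$ be any solution. By Lemma \ref{basic}, $\ell=\sup u/U$ is finite.
Suppose that $\ell>1$. Then $y=\ell U-u\ge0$ satisfies
\[
\Lm y+b\big((\ell U)^p-u^p\big)=(\ell^p-\ell)\,bU^p ,
\]
and hence $-\Delta y+C\delta^{-2}y\ge c\delta^{-2-a}$. Comparison in each ball
$B(x,\delta(x)/2)$ gives $y\ge c'\delta^{-a}\ge c''U$, which contradicts the
definition of $\ell$. So $U$ dominates all solutions and is unique. The last
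assertion follows from Theorem \ref{main}.
\end{proof}

\section{Open problems}\label{s-open}

\begin{problem}
Does Theorem \ref{main} hold in Lipschitz domains for $0<\mu<C_H(\Omega)$ and
all $s$? The restriction on $s$ in (B) serves only to obtain Lemma
\ref{carleson}.
\end{problem}

\begin{problem}
Theorem \ref{trace} shows that the trace determines the solution. Describe the
subsets of $\HH$ which occur as traces in terms of a singular set and a measure
on $\partial\Omega$, as is done for (N) with $s=0$ in smooth domains.
\end{problem}

\begin{problem}
For which convex nonlinearities in place of $u^p$ are all solutions
$\sigma$-moderate? Proposition \ref{transfer} uses the homogeneity of the power.
\end{problem}

\end{document}
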